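\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}{\sc Theorem}[section]
\newtheorem{prop}[theor]{\sc Proposition}
\newtheorem{cor}[theor]{\sc Corollary}
\newtheorem{lemma}[theor]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{\sc Definition}
\newtheorem*{exa}{\sc Example}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\T{\mathbb T}
\def\PP{\mathbb P}\def\LL{\mathbb L}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cG{\mathcal G}
\def\cJ{\mathcal J}\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cO{\mathcal O}
\def\cP{\mathcal P}\def\cV{\mathcal V}\def\fX{\mathfrak X}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\bCH}{bCH}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\MGL}{MGL}

\begin{document}

\begin{center}
{\Large\textbf{Chow rings of arbitrary varieties and\\
piecewise polynomials on valuations.}}
\end{center}
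\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

If $S$ is the convex hull of two polytopes $S_1$ and $S_2$, then the
product $(S-S_1)(S-S_2)$ vanishes in the algebra of mixed volumes. This
relation goes back to Gusev. Esterov \cite{E} traced it to Brion's
description of the cohomology of toric varieties by piecewise polynomials
modulo linear functions. The relation makes sense on every algebraic
variety, with linear systems in place of polytopes. We prove that, in
characteristic $0$, it is \emph{the only non-linear relation} in the
integral Chow ring of a variety and all of its blow-ups
(Theorem \ref{gusev}).

The reason is that Brion's description extends to all smooth varieties
over all fields, once the fan is replaced with the space of valuations
(Theorem \ref{main}). To attach a piecewise polynomial to an algebraic
cycle, we compare Milnor symbols with polynomial differential forms on
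fans. The comparison occupies Section 2, and both theorems are proved in
Section 3.

In Section 4 we show that the same relation presents $K$-theory and
algebraic cobordism. In particular, every function field has a polytope
algebra, which is the Grothendieck ring of vector bundles on its models.

\medskip
\textbf{Gusev's relation for linear systems.}

Let $k$ be a field and $F$ a finitely generated extension of transcendence
degree $n$. Varieties are integral and separated. A \emph{model} is a
complete variety over $k$ with function field $F$. Models form a directed
set under domination. If the smooth ones are cofinal, as they are in
characteristic $0$, one defines the \emph{b-Chow ring}
$$\bCH(F)=\varinjlim\CH^*(Y),$$
the limit over smooth models with respect to pull-backs. It contains the
Chow ring of each smooth model as a subring and a direct summand. All Chow
groups have integer coefficients and are taken modulo rational equivalence.

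Let $A\subset F$ be a non-zero finite-dimensional $k$-subspace. On a
sufficiently high model it generates an invertible subsheaf of $F$, and
we write $[A]\in\bCH^1(F)$ for the first Chern class of this sheaf. For
subspaces spanned by Laurent monomials, the product $AB$ corresponds to
the Minkowski sum of Newton polytopes, and the sum $A+B$ to the convex
hull of their union.

\begin{theor}\label{gusev}
In characteristic $0$, the commutative ring $\bCH(F)$ is presented by the
generators $[A]$ and the relations
$$[AB]=[A]+[B],\qquad [A]=0\ \mbox{ if }\dim A=1,$$
$$\bigl([A+B]-[A]\bigr)\bigl([A+B]-[B]\bigr)=0.$$
\end{theor}

\begin{exa}
For $x,y\in F^\times$, put $h=[\langle 1,x\rangle]$ and
$H=[\langle 1,x,y\rangle]$. The quadratic relation gives $h^2=0$ and
$H(H-h)=0$, so $H^3=0$. If $F$ is the function field of a smooth
projective complex surface, the degree $2$ part of the presentation is
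the whole Chow group of $0$-cycles, including the Albanese kernel.
\end{exa}

\textbf{Piecewise polynomials on valuations.}

Now let $k$ be arbitrary. Denote by $\cV$ the set of valuations
$v:F^\times\to\R$ that vanish on $k^\times$. A Cartier divisor $D$ on a
model has the \emph{support function} $D(v)=v(g)$, where $g$ is a local
equation of $D$ at the center of $v$. The divisor defined by a subspace
$A$ has the support function
$$A(v)=\max_{a\in A\setminus 0}\bigl(-v(a)\bigr).$$
Let $\cP$ be the ring of functions on $\cV$ generated by the support
functions, graded by homogeneity. Its elements are piecewise polynomial
expressions in finitely many \emph{linear functions} $v\mapsto v(g)$,
$g\in F^\times$. Let $\cL\subset\cP$ be the ideal generated by the linear
functions. A Cartier divisor on a normal model is determined by its support
function, so we use the same letter for both.

For a subset $\mathcal W\subset\cV$ stable under scaling, let
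$R(\mathcal W)$ be the ring of restrictions of $\cP$ to $\mathcal W$
modulo the restrictions of $\cL$. For a variety $X$ with function field
$F$, let $\cV(X)$ consist of the valuations that have a center on $X$, and
$\cV_p(X)$ of those whose center has codimension at most $p$. If $X$ is
complete, then $R(\cV(X))=\cP/\cL$.

\begin{theor}\label{main}
Let $X$ be a smooth variety with function field $F$ over an arbitrary field.

1) There is a ring homomorphism $\tau:\CH^*(X)\to R(\cV(X))$ that sends
every divisor to its support function and commutes with birational
pull-backs. It has an additive left inverse $I_X$, given by
$$I_X(D_1\cdots D_p)=\pi_*\bigl(c_1(D_1)\cdots c_1(D_p)\cap[Y]\bigr)$$
for Cartier divisors $D_i$ on a proper birational $\pi:Y\to X$.

2) For every $p$, the map $\tau$ induces an isomorphism
$\CH^p(X)\cong R^p(\cV_p(X))$.

3) If smooth models are cofinal, then $\tau$ induces a ring isomorphism
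$\bCH(F)\cong\cP/\cL$.
\end{theor}

Parts 1 and 2 use no resolution of singularities. For $p=1$, Part 2 is the
description of the Picard group as divisors modulo principal divisors. In
positive characteristic, the cofinality assumed in Part 3 is needed for
Theorem \ref{gusev} as well.

We will see that $\cP/\cL$ is the limit of the Chow rings of the ambient
toric varieties of tropical compactifications. Part 3 therefore says that,
after a blow-up, every cycle class and every rational equivalence is
restricted from a toric variety. This is an algebraic counterpart of
\cite[Theorem 4.1]{E}, by which intersection theory on a smooth tropical fan
comes from the ambient space. For wonderful compactifications of hyperplane
arrangement complements it holds without passing to a limit \cite{FY}.

\medskip
\textbf{$K$-theory and cobordism.}

The group $\cP^1$ is closed under pointwise $\min$ and $\max$. The equality
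$\min(D,E)=0$ means that, on a normal model carrying both, $D$ and $E$ are
effective and disjoint. Write $K^0$ for the Grothendieck ring of vector
bundles.

\begin{theor}\label{kth}
Over any field, the limit $\varinjlim K^0(Y)$ over all models is the
quotient of the group ring $\Z[e^D: D\in\cP^1]$ by the relations
$$e^{\max(D,E)}+e^{\min(D,E)}=e^D+e^E,\qquad
e^D=1\ \mbox{ for linear }D.$$
\end{theor}

These are the inclusion-exclusion and translation relations of McMullen's
polytope algebra \cite{McM}, which Morelli \cite{Mo} related to the
$K$-theory of toric varieties. Next, let $\Omega^*$ be algebraic cobordism,
and $\Phi$ the universal formal group law over the Lazard ring $\LL$.

\begin{theor}\label{cob}
In characteristic $0$, the limit $\varinjlim\Omega^*(Y)$ over smooth
projective models is the commutative $\LL$-algebra with generators $[D]$,
$D\in\cP^1$, and the following relations: every product of $n+1$
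generators vanishes, and
$$[D+E]=\Phi([D],[E]),\qquad [D]=0\ \mbox{ for linear }D,$$
$$[D][E]=0\ \mbox{ if }\min(D,E)=0.$$
\end{theor}

\textbf{Earlier work.}

Kaveh and Khovanskii \cite{KK1} identified the Grothendieck group of the
subspaces $A\subset F$ with the group of Cartier divisors on all models.
This is the degree $1$ part of Theorem \ref{gusev}. In \cite{KK2} they
built a ring from the intersection numbers of such subspaces. Molcho,
Pandharipande and Schmitt \cite{MPS}, working with rational coefficients,
proved that divisors generate the b-Chow ring. Our concern is the
relations among these generators.

The closest results are on tropical cohomology. Liu \cite{Li} constructed
tropical cycle classes from Milnor $K$-theory. Mikami \cite{Mi1,Mi2} proved
that the tropical cohomology $H^{p,p}$ of a smooth variety over a trivially
valued field is $\CH^p\otimes\Q$. Amini and Piquerez \cite{AP} identified
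$H^{p,p}$ of a compactified fan with the Chow group of the fan. Together,
these theorems point to Theorem \ref{main}(3) with rational coefficients.

We do not use them, but we borrow three ideas: the passage from symbols to
forms from \cite{Li}, the use of fans to study Riemann--Zariski spaces from
\cite{Mi1}, and the complex $\cB$ below, which is a variant of the cubical
complex of \cite{AP}. What we add is integer coefficients, the quadratic
presentation, the formula for a fixed variety in every characteristic, and
Theorems \ref{kth} and \ref{cob}.

\section{Symbols and polynomial forms on fans.}

\textbf{Charts.}

A finite set $S\subset F^\times$ that generates $F$ over $k$ defines an
$F$-point of the torus with character lattice $M=\Z^S$. Its closure $U_S$
is a variety with function field $F$. We write $\chi^m$ both for a
character and for its value in $F^\times$.

\begin{defin}
A \emph{chart} consists of such a set $S$ and a unimodular fan $\Sigma$
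with support $\Trop U_S$. A chart $(S',\Sigma')$ is \emph{finer} than
$(S,\Sigma)$ if $S\subset S'$ and the coordinate projection maps each cone
of $\Sigma'$ into a cone of $\Sigma$.
\end{defin}

Charts form a directed set, and we omit $S$ from the notation. Let
$\T^\Sigma$ be the toric variety of $\Sigma$. A cone $\sigma$ gives an orbit
$O(\sigma)$ and a sublattice $\sigma^\perp\subset M$. A ray $\rho$ gives a
primitive vector $e_\rho$ and a divisor $D_\rho$.

We use the basic property of tropical compactifications
(\cite{T}, and \cite[\S14]{Gu} for arbitrary fields): the closure
$X_\Sigma$ of $U_S$ in $\T^\Sigma$ is complete, and
$X_\Sigma\cap O(\sigma)$ is non-empty of pure codimension $\dim\sigma$ in
$X_\Sigma$ for all $\sigma\in\Sigma$. More generally, a model $Y$
dominating $X_\Sigma$ is \emph{adapted} to $\Sigma$ if the preimage of each
$O(\sigma)$ has pure codimension $\dim\sigma$.

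The models $X_\Sigma$ are cofinal. Indeed, projective models are cofinal.
A projective model with affine coordinates $g_1,\dots,g_s$ is dominated by
$X_\Sigma$ as soon as $g_i\in S$ and the function
$\min(0,v(g_1),\dots,v(g_s))$ is linear on the cones of $\Sigma$.

For a subfan $\Delta\subset\Sigma$, let $\cP(\Delta)$ be the ring of
continuous functions on $|\Delta|$ that are integral polynomials on its
cones. Let $x_\rho$ be the conewise linear function equal to $1$ at $e_\rho$
and to $0$ on the other rays. The monomials in the $x_\rho$ whose variables
span a cone of $\Delta$ form a basis of $\cP(\Delta)$, and
$\CH^*(\T^\Delta)=\cP(\Delta)/(M)$, see \cite{Br}.

Regard $\Sigma$ as a finite topological space whose open sets are the
subfans. Sending a point to the cone of its orbit gives a continuous
surjection $r:Y\to\Sigma$ for every model $Y$ dominating $X_\Sigma$. Let
$\fX=\varprojlim Y$ be the Riemann--Zariski space. Its points are the
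valuation rings $V$ of $F$ containing $k$, and its topology is generated by
the sets $\{V: g\in V\}$.

\begin{lemma}\label{charts}
1) The map $\fX\to\varprojlim\Sigma$ is a homeomorphism. If $V$ corresponds
to $(\sigma_\Sigma)$, then $V^\times$ is the union of the images of the
lattices $\sigma_\Sigma^\perp$.

2) Let $X$ be a non-empty open subset of a model. For all fine enough
charts, the preimage of $X$ in $X_\Sigma$ is $r^{-1}(\Sigma_X)$ for a subfan
$\Sigma_X$, and $R(\cV(X))=\varinjlim\CH^*(\T^{\Sigma_X})$. Also,
$\cP=\varinjlim\cP(\Sigma)$.
\end{lemma}

\textsc{Proof.} 1) Given $g\in F^\times$, choose a chart with $g\in S$ such
that the corresponding coordinate does not change sign on any cone. Then
$g\in V$ if and only if this coordinate is non-negative on the cone of $V$.
So the map is a topological embedding, and the description of $V^\times$
follows. For a compatible family of cones, their preimages in $\fX$ are
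constructible and have the finite intersection property. They have a common
point, since $\fX$ is compact in the constructible topology.

2) The preimage of $X$ in $\fX$ is open and quasi-compact, so it comes from
a subfan by Part 1. The map $v\mapsto(v(g))_{g\in S}$ sends $\cV(X)$ to
$|\Sigma_X|$. Its image contains every rational ray $\rho$ of $|\Sigma_X|$:
make $\rho$ a ray of a subdivision, and take a discrete valuation centered
at a point of the orbit $O(\rho)$. Hence $\cP(\Sigma_X)$ embeds into the
functions on $\cV(X)$.

The function $x_\rho$ becomes the support function of
$D_\rho|_{X_\Sigma}$. Conversely, a Cartier divisor on a projective model is
a difference of two globally generated ones. Its support function is then
$A(\cdot)-B(\cdot)$, which is conewise linear on a fine chart containing
bases of $A$ and $B$. Finally, every linear function lies in $M$ for some
chart. $\quad\Box$

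\medskip
\textbf{Symbols.}

For a field $E\supset k$, let $K^M_*(E)$ be its Milnor ring, and $K_*(E)$
the quotient by the ideal generated by $k^\times$. Since
$\{g,g\}=\{g,-1\}$, the ring $K_*(E)$ is a quotient of the exterior algebra
of $E^\times$.

On a variety with function field $F$, and on $\fX$, let $\cK^M_p$ and
$\cK_p$ be the subsheaves of the constant sheaves $K^M_p(F)$ and $K_p(F)$
that are locally generated by symbols of units. On a chart, let $\cK_p$ be
the subsheaf of $K_p(F)$ whose stalk at $\sigma$ is the image of
$\bigwedge^p\sigma^\perp$.

By Lemma \ref{charts}(1), the sheaf $\cK_p$ on $\fX$ is the limit of the
inverse images of these sheaves, whether we use models or charts. Cohomology
commutes with such limits of spectral spaces \cite[Tag 0A37]{St}. Denoting
the preimage of $X$ in a model $Y$ by $Y_X$, we obtain
\begin{equation}\label{limit}
\varinjlim_Y H^j(Y_X,\cK_p)=\varinjlim_\Sigma H^j(\Sigma_X,\cK_p).
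\end{equation}

Every variety $Y$, singular or not, has the Gersten complex of Milnor
$K$-theory, which is covariant for proper maps \cite{R}. Residues and norms
are $K^M_*(k)$-linear, so it has a quotient complex of flasque sheaves
$\cG_Y(p)$ with terms
$$\cG^j_Y(p)(U)=\bigoplus_{y\in U,\ \mathrm{codim}\,y=j}K_{p-j}(k(y)).$$
If $y$ is a codimension $1$ point of a subvariety $Z$, $g\in k(Z)^\times$,
and $u_i$ are units at $y$, then the differential satisfies
\begin{equation}\label{res}
\partial_y\{g,u_2,\dots,u_q\}
=\mathrm{ord}_y(g)\,\{u_2(y),\dots,u_q(y)\}.
\end{equation}
In particular, we have a map $\cK_p\to\cG_Y(p)$, which induces
$$\kappa:H^p(Y,\cK_p)\to\CH_{n-p}(Y).$$
For a proper birational map $\pi$, the push-forward of Gersten complexes is
the identity in degree $0$. Hence $\pi_*\kappa\pi^*=\kappa$.

\medskip
\textbf{Polynomial forms.}

On a chart $\Sigma$, consider the sheaf of algebras
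$\cA(\Delta)=\cP(\Delta)\otimes\bigwedge M$. We view its sections as
differential forms with piecewise polynomial coefficients. Contraction with
the Euler vector field $\sum x_\rho e_\rho$ is a derivation of square zero:
$$d(P\otimes\omega)=\sum_\rho x_\rho P\otimes\iota_{e_\rho}\omega.$$
Let $J_\sigma\subset\bigwedge M$ consist of the constant forms that
restrict to zero on every cone containing $\sigma$. Define a subsheaf
$$\cJ=\bigoplus_\mu\ \mu\otimes J_{\sigma(\mu)}\subset\cA,$$
where $\mu$ runs over the basis monomials and $\sigma(\mu)$ is the cone
spanned by the variables of $\mu$. The sheaves $\cA$, $\cJ$ and
$\cE=\cA/\cJ$ are direct sums of skyscraper sheaves, so they are flasque.

\begin{lemma}\label{ideal}
The sheaf $\cJ$ is a differential ideal, and it is preserved by pull-backs
to finer charts.
\end{lemma}

\textsc{Proof.} The monomials in the variables of a cone are linearly
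independent on that cone. Therefore $\cJ(\Sigma)$ is exactly the set of
forms that restrict to zero on all cones. This condition is preserved by
products and by pull-backs. It is preserved by $d$, because the Euler field
is tangent to the cones. Since all local sections of $\cA$ and $\cJ$ extend
to $\Sigma$, the lemma follows. $\quad\Box$

\medskip
Let $\cE(p)$ be the subcomplex whose $j$-th term consists of the
$(p-j)$-forms with coefficients of degree $j$. No non-zero $0$-form lies in
$\cJ$, and $d(P\otimes m)=Pm$ for $m\in M$. Hence
\begin{equation}\label{top}
H^p\bigl(\cE(p)(\Delta)\bigr)
=\cP^p(\Delta)/M\cP^{p-1}(\Delta)=\CH^p(\T^\Delta).
\end{equation}

\textbf{Residues.}

Put $x_\sigma=\prod_{\rho\subset\sigma}x_\rho$. The subsheaf
$\cB=\bigoplus_\sigma x_\sigma\otimes\bigwedge\sigma^\perp$ of $\cA$ is
stable under $d$, since
$$d(x_\sigma\otimes\omega)
=\sum_{\rho\not\subset\sigma,\ \sigma+\rho\in\Sigma}
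x_{\sigma+\rho}\otimes\iota_{e_\rho}\omega .$$
We grade it in the same way as $\cE$.

Let $Y$ be adapted to $\Sigma$. The pull-backs of the divisors $D_\rho$,
$\rho\subset\sigma$, meet properly on $Y$. Their intersection is a non-zero
effective cycle $[Y_\sigma]=\sum n_y[\overline y]$, independent of the order
of the factors \cite[Theorem 2.4]{F}. Its generic points $y$ lie over
$O(\sigma)$, so we can define $\phi:\cB(p)\to r_*\cG_Y(p)$ by
$$\phi(x_\sigma\otimes m_1\wedge\dots\wedge m_q)
=\sum_y n_y\,\{\chi^{m_1}(y),\dots,\chi^{m_q}(y)\}.$$

\begin{lemma}\label{key}
The map $\phi$ commutes with the differentials, and $\ker\phi\subset\cJ$.
\end{lemma}

\textsc{Proof.} We compute the residue of $\phi(x_\sigma\otimes\omega)$ at a
codimension $1$ point $z$ of the support of $[Y_\sigma]$. As $Y$ is adapted,
$z$ lies over $O(\sigma)$ or over some $O(\sigma+\rho)$. In the first case
all characters from $\sigma^\perp$ are units at $z$, and the residue is zero.

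In the second case write $\omega=m\wedge\omega'+\omega''$, where
$m\in\sigma^\perp$, $\langle m,e_\rho\rangle=1$ and
$\omega',\omega''\in\bigwedge(\sigma+\rho)^\perp$. Then $\chi^m$ is a local
equation of $D_\rho$, and $\omega'=\iota_{e_\rho}\omega$. By (\ref{res}),
the residue is the symbol of $\omega'$ at $z$ times the multiplicity of $z$
in $D_\rho\cdot[Y_\sigma]=[Y_{\sigma+\rho}]$. This proves the first claim.

Different summands of $\cB$ are sent to disjoint sets of points. So
$\ker\phi$ is stable under $d$ and under the projections to the summands.
Suppose that $x_\sigma\otimes\omega\in\ker\phi$ with $\deg\omega=q$, and let
$\eta=\sigma+\rho_1+\dots+\rho_q$ be a cone of dimension $\dim\sigma+q$.
Applying $d$ and projecting $q$ times gives
$$\omega(e_{\rho_1},\dots,e_{\rho_q})\,[Y_\eta]=0$$
in the group of cycles. Thus the coefficient is zero. Since
$\omega\in\bigwedge^q\sigma^\perp$, it vanishes on any $q$ generators of any
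cone containing $\sigma$. This means $\omega\in J_\sigma$. $\quad\Box$

\medskip
Write $\overline\cB(p)=\cB(p)/\ker\phi$. This is again a complex of sums of
skyscraper sheaves. Its term of degree $0$ is the image of $\bigwedge^pM$ in
$K_p(F)$, so it contains $\cK_p$. For $\omega\in\bigwedge^p\sigma^\perp$,
the germ of $d(1\otimes\omega)$ at $\sigma$ is zero. Lemma \ref{key}
therefore gives maps of complexes
\begin{equation}\label{diagram}
\cK_p\longrightarrow\overline\cB(p),\qquad
\cE(p)\longleftarrow\overline\cB(p)
\stackrel{\phi}{\longrightarrow}r_*\cG_Y(p).
\end{equation}
By (\ref{top}), the composite $\cK_p\to\cE(p)$ induces a homomorphism
$$t:H^p(\Delta,\cK_p)\to\CH^p(\T^\Delta).$$

\begin{prop}\label{tprop}
1) The map $t$ commutes with restriction to subfans and with passage to
finer charts. It commutes with products up to signs that depend only on the
degrees.

2) We have $\kappa(r^*a)=t(a)\cap[r^{-1}\Delta]$ for all
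$a\in H^p(\Delta,\cK_p)$.

3) Up to a universal sign, $t$ sends the class in $H^1(\Delta,\cK_1)$ of the
line bundle defined by $\ell\in\cP^1(\Delta)$ to $\ell$.
\end{prop}

\textsc{Proof.} 1) The map $\cK_p\to\cE(p)$ sends
$\{\chi^{m_1},\dots,\chi^{m_p}\}$ to $m_1\wedge\dots\wedge m_p$. Thus it is
independent of $Y$, multiplicative and compatible with pull-backs. By Lemma
\ref{ideal}, pull-backs are maps of the complexes $\cE(p)$, and the product,
multiplied by $(-1)^{pj}$ on $\cE(p)\otimes\cE^j(q)$, is a map of complexes
$\cE(p)\otimes\cE(q)\to\cE(p+q)$.

2) The image of $a$ in the cohomology of $\overline\cB(p)(\Delta)$ is
represented by a sum $\sum c_\sigma x_\sigma$ over $p$-dimensional cones. By
(\ref{diagram}), the same sum represents $t(a)$, and the cycle
$\sum c_\sigma[Y_\sigma]$ represents $\kappa(r^*a)$.

3) Choose $m_\sigma\in M$ equal to $\ell$ on $\sigma$. The line bundle is
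given by the cocycle $m_\sigma-m_{\sigma'}$. In $\cE^0(1)$ this is the
coboundary of $(m_\sigma)$, and $dm_\sigma=\ell$ on $\sigma$. $\quad\Box$

\section{The isomorphisms.}

\textbf{The maps $\tau$ and $I_X$.}

Let $X$ be a variety with function field $F$. By Nagata's theorem it is open
in a model $\overline X$. For a fine chart, the map
$\pi:r^{-1}\Sigma_X\to X$ is proper and birational, and we put
$$I_X(P)=\pi_*\bigl(P\cap[r^{-1}\Sigma_X]\bigr),\qquad
P\in\CH^*(\T^{\Sigma_X}).$$
By the projection formula and Lemma \ref{charts}(2), this defines a map
$I_X:R(\cV(X))\to\CH_*(X)$ satisfying the formula of Theorem \ref{main}(1).

By (\ref{limit}) and Proposition \ref{tprop}(1), the maps $t$ combine into
$$t:\varinjlim_Y H^p(Y_X,\cK_p)\to R^p(\cV(X)).$$
Proposition \ref{tprop}(2) and the equality $\pi_*\kappa\pi^*=\kappa$ give
\begin{equation}\label{inverse}
I_X(t(a))=\kappa(a)\quad\mbox{ for } a\in H^p(X,\cK_p).
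\end{equation}
We also apply $t$ and $\kappa$ to the cohomology of $\cK^M_p$, through the
surjection $\cK^M_p\to\cK_p$.

For smooth $X$ we use Bloch's formula in the following form. The Gersten
complex of Milnor $K$-theory is a resolution of $\cK^M_p$
(\cite{R,Ke1}, and \cite{Ke2} for finite fields), so
$\kappa:H^p(X,\cK^M_p)\to\CH^p(X)$ is bijective. Its inverse $\beta$
commutes with pull-backs, and with products up to signs that depend only on
the degrees \cite{R,Gi}. We set $\tau=t\circ\beta$.

\medskip
\textbf{Proof of Theorem \ref{main}(1) and (3).}

Equality (\ref{inverse}) says that $I_X\tau$ is the identity. The map $\tau$
commutes with birational pull-backs because $\beta$ does. By Proposition
\ref{tprop}, it is multiplicative and sends divisors to their support
functions, both up to signs that depend only on the degrees. Applying
$I_X\tau=\mathrm{id}$ to the powers of the hyperplane class on projective
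spaces shows that all these signs are $+1$. This proves Part 1.

If smooth models are cofinal, we obtain an injective ring homomorphism
$\bCH(F)\to\cP/\cL$. Every element of $\cP^1$ is a divisor on a smooth
model, and $\cP^1$ generates $\cP$. So the homomorphism is onto.
$\quad\Box$

\medskip
\textbf{Chow groups of a fixed variety.}

Call an open subset $U\subset X$ \emph{large} if its complement has
codimension greater than $p$. Then $\cV_p(X)\subset\cV(U)$ and
$\CH^p(U)=\CH^p(X)$.

\begin{lemma}\label{large}
A function $P\in\cP$ that vanishes on $\cV_p(X)$ vanishes on $\cV(U)$ for
some large $U$. Consequently,
$R(\cV_p(X))=\varinjlim_U R(\cV(U))$.
\end{lemma}

\textsc{Proof.} Choose a fine chart with $P\in\cP(\Sigma)$. Let
$\sigma\in\Sigma_X$ be a cone on which $P$ is not identically zero, and $y$
a generic point of $X_\Sigma\cap O(\sigma)$. We have $\sigma\ne0$, because
$P$ vanishes at the trivial valuation. Local equations $g_1,\dots,g_j$ of
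the divisors $D_\rho$, $\rho\subset\sigma$, form a system of parameters
at $y$.

For positive integers $a_i$, the blow-up of $(g_1^{a_1},\dots,g_j^{a_j})$
has fiber $\PP^{j-1}$ over $y$, since parameters are analytically
independent. A discrete valuation centered at the generic point of this
fiber satisfies $a_1v(g_1)=\dots=a_jv(g_j)>0$. Hence the valuations centered
at $y$ have dense image in $\sigma$, and $P$ is non-zero at one of them. It
follows that the image of $y$ in $X$ has codimension greater than $p$.
Remove the closures of these finitely many images from $X$ to obtain $U$.
$\quad\Box$

\medskip
\textsc{Proof of Theorem \ref{main}(2).} The maps $\tau$ and $I$ commute
with restriction to open subsets. By Lemma \ref{large} and Part 1, the map
$\CH^p(X)\to R^p(\cV_p(X))$ is injective. It remains to show that its image
contains every product $D_1\cdots D_p$ of Cartier divisors on a projective
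model $\pi:Y\to\overline X$.

Let $\pi$ be an isomorphism over a dense open $X_0\subset X$, and put
$B=Y\setminus\pi^{-1}X_0$. A line bundle on $Y$ is trivial near any given
finite set of points. We can therefore change $D_1,\dots,D_p$ successively
by principal divisors so that the support $|D_i|$ contains no component of
$B\cap|D_1|\cap\dots\cap|D_{i-1}|$. This does not change their product
modulo $\cL$. The set $W=\bigcap|D_i|$ now satisfies $\dim(W\cap B)<n-p$, so
$U=X\setminus\pi(W\cap B)$ is large.

The class of $\cO(D_i)$ in $H^1(\pi^{-1}U,\cK^M_1)$ lifts to cohomology with
supports in $|D_i|$. So the product $a\in H^p(\pi^{-1}U,\cK^M_p)$ of these
classes lifts to cohomology with supports in $W$. The map $\pi$ is an
isomorphism over the neighborhood $U\cap X_0$ of the closed subset
$U\cap\pi(W)$ of $U$. By excision, $a$ is the pull-back of an element of
$H^p(U,\cK^M_p)$, that is, of $\beta(\alpha)$ for some
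$\alpha\in\CH^p(U)=\CH^p(X)$. Hence
$\tau(\alpha)=t(a)=\pm D_1\cdots D_p$ in $R^p(\cV(U))$. $\quad\Box$

\medskip
\textbf{Proof of Theorem \ref{gusev}.}

By Theorem \ref{main}(3), it is enough to show that $\cP/\cL$ has the stated
presentation. This holds over any field.

The barycentric subdivision of a chart is a chart which is \emph{flag}: a
set of rays spans a cone whenever each pair of them does. For a flag chart,
all relations among the functions $x_\rho$ follow from those of the form
$x_\rho x_{\rho'}=0$, where $\min(x_\rho,x_{\rho'})=0$. Passing to the
limit, we get
$$\cP=\mathrm{Sym}_\Z(\cP^1)\big/\bigl(DE:\ \min(D,E)=0\bigr).$$

Next, $\cP^1$ is the Grothendieck group of subspaces under multiplication.
We recall the argument, cf.\ \cite{KK1}. We have seen that every element of
$\cP^1$ equals some $A(\cdot)-B(\cdot)$. If $A(\cdot)=B(\cdot)$, then $A$
and $B$ generate the same invertible sheaf $\cO(D)$ on a normal projective
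model. The ring $\bigoplus_m H^0(\cO(mD))$ is a finite module over both
$\mathrm{Sym}\,A$ and $\mathrm{Sym}\,B$. So $C=H^0(\cO(mD))$ satisfies
$AC=H^0(\cO((m+1)D))=BC$ for large $m$, as required.

Linear functions correspond to one-dimensional subspaces. Finally, the pairs
$D,E$ with $\min(D,E)=0$ are exactly the pairs
$$D=(A+B)(\cdot)-A(\cdot),\qquad E=(A+B)(\cdot)-B(\cdot).$$
Indeed, $(A+B)(\cdot)=\max(A(\cdot),B(\cdot))$, and one can take any $A,B$
with $A(\cdot)-B(\cdot)=E-D$. $\quad\Box$

\medskip
\textbf{Minkowski weights.}

The description of toric cohomology by Fulton and Sturmfels extends as well.
A $p$-dimensional \emph{Minkowski weight} on $\Sigma$ with values in an
abelian group $\Gamma$ is a function $w$ on the $p$-dimensional cones such
that $\sum_\rho\langle m,e_\rho\rangle\,w(\sigma+\rho)=0$ for every
$(p-1)$-dimensional cone $\sigma$ and every $m\in\sigma^\perp$. These
weights form the group $\mathrm{Hom}(\CH^p(\T^\Sigma),\Gamma)$ by \cite{FS},
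so they can be pushed forward to coarser charts. A \emph{tropical $p$-cycle
on $\cV$} is a compatible family of such weights on all charts. Dualizing
Theorem \ref{main}, and recalling that homomorphisms to $\Q/\Z$ separate the
elements of any abelian group, we obtain the following.

\begin{cor}
A cycle $\alpha$ of codimension $p$ on a smooth model is rationally
equivalent to zero if and only if $\tau(\alpha)$ pairs trivially with all
$\Q/\Z$-valued tropical $p$-cycles on $\cV$. In characteristic $0$, the
$\Gamma$-valued tropical $p$-cycles on $\cV$ form the group
$\mathrm{Hom}(\bCH^p(F),\Gamma)$.
\end{cor}

This duality is a pairing. It should be distinguished from the assertion
that every tropical cycle in a fan is a corner locus, which is the first
part of the conjecture at the end of \cite{E}. That assertion fails.

\begin{exa}
The tropicalization of $M_{0,5}$ is the cone over the Petersen graph in
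$\R^5$. It has $10$ rays, each lying on three cones that span a
$3$-dimensional space. A generic projection to $\R^4$ is injective on this
fan and on these spaces. Consider the image.

Along each ray, the balancing condition has a unique solution up to scaling.
So a balanced conewise linear weight is the original weight times a
continuous function. If its corner locus lies in the $10$ rays, this
function is linear on each cone. Such functions form a space of dimension
$10$, and the $5$-dimensional subspace coming from linear functions on
$\R^5$ has zero corner loci. These corner loci thus span a space of
dimension at most $5$. But the balanced weights on $10$ rays in $\R^4$ form
a space of dimension $6$.
\end{exa}

\section{$K$-theory and cobordism.}

\textbf{Proof of Theorem \ref{kth}.}

Let $\Pi$ be the ring in the statement. Dividing its first relation by
$e^{\min(D,E)}$, we can rewrite it as
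\begin{equation}\label{krel}
(e^D-1)(e^E-1)=0\quad\mbox{ if }\min(D,E)=0.
\end{equation}
Disjoint effective divisors give an exact sequence
$0\to\cO\to\cO(D)\oplus\cO(E)\to\cO(D+E)\to0$. So $e^D\mapsto[\cO(D)]$
defines a ring homomorphism $\Pi\to\varinjlim K^0(Y)$.

Given a vector bundle $N$ on a model, choose a complete flag in its generic
fiber. The closure of this point in the flag bundle is a model on which $N$
has a filtration with invertible quotients. If their classes are
$\lambda_i\in\cP^1/\cL^1$, put $\psi(N)=\sum e^{\lambda_i}\in\Pi$. Once
$\psi(N)$ is known to be independent of the flag, it is additive in exact
sequences, commutes with pull-backs, and defines the inverse homomorphism.

Any two flags are joined by a chain in which consecutive flags differ in one
subspace. So we may assume that $N$ has rank $2$. Let $L_1\ne L_2$ be line
subbundles. Cover the model with finitely many open sets on which $L_1$ has
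a complement. On a higher model, the generic fibers of these complements
extend to line subbundles. Denote those different from $L_2$ by
$L_3,\dots,L_s$.

Let $\lambda_i$ now be the class of $L_i$, and $D_{ij}$ the divisor of zeros
of $L_i\otimes L_j\to\det N$. Then $\lambda_i+\lambda_j+D_{ij}$ is the class
of $\det N$. The values of $\psi(N)$ computed from $L_1$ and from $L_2$
differ by
$$(e^{\lambda_1}-e^{\lambda_2})(1-e^{D_{12}}).$$

For $j\ge3$ and any valuation, the minimum of $D_{12},D_{1j},D_{2j}$ is
attained at least twice. Indeed, generators $u_i$ of the $L_i$ over the
valuation ring are primitive vectors that satisfy
$$\det(u_2,u_j)\,u_1+\det(u_j,u_1)\,u_2+\det(u_1,u_2)\,u_j=0.$$
Put $E_j=\min(D_{12},\dots,D_{1j})$ and $G_j=E_{j-1}-E_j\ge0$. The choice of
complements gives $E_s=0$, so $D_{12}=G_3+\dots+G_s$.

Wherever $G_j>0$, we have $D_{1j}<D_{12}$, and therefore $D_{2j}=D_{1j}$.
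Thus (\ref{krel}) applies to $G_j$ paired with the positive part, and with
the negative part, of $D_{2j}-D_{1j}$. This divisor has the class
$\lambda_1-\lambda_2$, so $(e^{\lambda_1}-e^{\lambda_2})(1-e^{G_j})=0$.
Multiplication by each $e^{G_j}$ fixes $e^{\lambda_1}-e^{\lambda_2}$, and
hence so does multiplication by $e^{D_{12}}$. $\quad\Box$

\medskip
\textbf{Smooth adapted models.}

From now on $k$ has characteristic $0$. To pass from Chow rings to
cobordism, we need to control one more motivic cohomology group. We begin
with a version of the usual construction of toric embeddings from normal
crossing divisors.

\begin{lemma}\label{snc}
For every chart and every model, there is a finer chart with a smooth
projective adapted model $Y$ that dominates the given model and is
transversal to the orbits.
\end{lemma}

\textsc{Proof.} Choose a smooth projective $Y$ dominating $X_\Sigma$ and the
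given model, on which the divisors of all $g\in S$ are supported in a simple
normal crossing divisor $\sum E_a$. Write $E_a\sim H_a-H'_a$ with $H_a$ and
$H'_a$ very ample. Add $2n+1$ general members of each $|H_a|$ and each
$|H'_a|$ to the family $\{E_a\}$. By Bertini's theorem it still has normal
crossings.

Enlarge $S$ to $S'$ by functions with divisors $E_a-H+H'$, for all added
$H\in|H_a|$ and $H'\in|H'_a|$, and by functions whose divisors are the
differences of two added members of one system. Each divisor $E$ of the
family defines a vector $e_E\in\Z^{S'}$, formed by its coefficients in the
divisors of $g\in S'$. Any $2n$ or fewer of these vectors admit dual
characters, so they are part of a basis.

Hence the sets of divisors with non-empty intersection span the cones of a
unimodular fan $\Sigma'$. The map $Y\to\T^{\Sigma'}$ is a morphism, and it
pulls the toric divisors back to the divisors of the family. Every valuation
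maps to $|\Sigma'|$, and monomial valuations along the strata fill the
cones. So $|\Sigma'|=\Trop U_{S'}$. Since $Y$ dominates $X_\Sigma$, the
valuations with a common center on $Y$ map to one cone of $\Sigma$. Thus
$\Sigma'$ is finer than $\Sigma$. $\quad\Box$

\medskip
Consider the directed set of pairs $(\Sigma,Y)$, where $Y$ is any smooth
projective model dominating $X_\Sigma$. The maps $Y\to\T^\Sigma$ form a
commutative diagram. Write $H^{i,p}$ for integral motivic cohomology. On
smooth varieties, $H^{i,p}=0$ for $i>2p$, $H^{2p,p}=\CH^p$, and
$H^{2p-1,p}=H^{p-1}(\cK^M_p)$. The last group is computed by the Gersten
complex.

\begin{prop}\label{conn}
The map $\varinjlim H^{i,p}(\T^\Sigma)\to\varinjlim H^{i,p}(Y)$ is bijective
for $i\ge2p$ and surjective for $i=2p-1$.
\end{prop}

\textsc{Proof.} For $i=2p$ this is a ring homomorphism $\cP/\cL\to\bCH(F)$.
It is inverse to $\tau$ on divisors, so it is the inverse of the isomorphism
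of Theorem \ref{main}(3).

Let $\alpha\in H^{p-1}(Y,\cK^M_p)$. By (\ref{limit}) and Lemma \ref{snc}, we
may assume that $Y$ is adapted to $\Sigma$ and transversal to its orbits,
and that the image of $\alpha$ in $H^{p-1}(Y,\cK_p)$ comes from
$H^{p-1}(\Sigma,\cK_p)$. By (\ref{diagram}), the image of $\alpha$ in the
cohomology of $\cG_Y(p)$ is then represented by a cocycle $\phi(b)$, where
$$b=\sum_{\dim\sigma=p-1}x_\sigma\otimes m_\sigma,\qquad
m_\sigma\in\sigma^\perp.$$
The cycles $[Y_\eta]$, $\dim\eta=p$, are linearly independent. So
$\phi(db)=0$ implies $db=0$.

This means that the divisors of the functions $\chi^{m_\sigma}$ on the orbit
closures $\overline{O(\sigma)}$ add up to zero. These functions define a
class $\gamma\in H^{2p-1,p}(\T^\Sigma)$ with supports in the union of the
orbit closures. A class of this bidegree with supports of pure codimension
$p-1$ is determined by its rational functions at the generic points of the
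support. By transversality, $\gamma|_Y$ is therefore given by the
restrictions of the $\chi^{m_\sigma}$ to the strata of $Y$.

It follows that $\alpha-\gamma|_Y$ vanishes in the cohomology of $\cG_Y(p)$.
So it is represented by constants from $k^\times$ on subvarieties of
codimension $p-1$, that is, it lies in $k^\times\cdot\CH^{p-1}(Y)$. By the
first paragraph, this subgroup comes from a finer chart. $\quad\Box$

\medskip
\textbf{Proof of Theorem \ref{cob}.}

We use the following facts about the motivic cobordism spectrum. On smooth
quasi-projective varieties, $\Omega^p=\MGL^{2p,p}$ \cite{Le}. The slice tower
$\dots\to f_1\MGL\to f_0\MGL=\MGL$ has the slices
$\Sigma^{2q,q}H\Z\otimes\LL_q$, where $\LL_q$ is the $q$-th graded piece of
$\LL$. The spectrum $f_q\MGL$ is $q$-connective, so $(f_q\MGL)^{i,p}$
vanishes on any given smooth variety for large $q$ \cite[\S8]{Ho}.

Let $C$ be the motivic cofiber of $Y_+\to\T^\Sigma_+$, and use reduced
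cohomology for it. Proposition \ref{conn} and the long exact sequence give
\begin{equation}\label{vanish}
\varinjlim H^{i,p}(C)=0\quad\mbox{ for } i\ge2p.
\end{equation}
The dimension of $\T^\Sigma$ is unbounded, so we also need a uniform bound
on the slices that contribute. A split torus has $H^{a,b}=0$ for $a>b$, and
the orbits of $\T^\Sigma$ have codimension at most $n$. By localization,
$H^{a,b}(\T^\Sigma)=0$ for $a-b>n$. The same holds for $Y$, which has
dimension $n$. Hence $H^{a,b}(C)=0$ for $a-b>n+1$.

Fix $i\ge2p$ and consider the exact sequences
$$(f_{q+1}\MGL)^{i,p}(C)\to(f_q\MGL)^{i,p}(C)\to
H^{i+2q,\,p+q}(C)\otimes\LL_q.$$
For each $C$, descending induction on $q$ shows that the middle term
vanishes for $q>n+1+p-i$. This bound is independent of $C$. We can thus pass
to the limit and continue the induction down to $q=0$ by (\ref{vanish}). So
$\varinjlim\MGL^{i,p}(C)=0$ for $i\ge2p$.

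Flag charts with quasi-projective $\T^\Sigma$ are cofinal. Taking the limit
over them, we conclude that
\begin{equation}\label{cobiso}
\varinjlim\Omega^*(\T^\Sigma)\cong\varinjlim\Omega^*(Y).
\end{equation}

Let $Q$ be the algebra in the statement. First Chern classes satisfy its
relations and define a homomorphism $Q\to\varinjlim\Omega^*(Y)$. By
\cite[Theorem 1.2]{KU}, the $\LL$-algebra $\Omega^*(\T^\Sigma)$ is generated
by the classes of the $D_\rho$. Its relations are the monomials of sets of
rays that span no cone, the $(\dim\T^\Sigma+1)$-st powers of the generators,
and the $\Phi$-sums expressing the divisors of characters.

For a flag chart, all of these hold in $Q$. We obtain a homomorphism
$\varinjlim\Omega^*(\T^\Sigma)\to Q$, which is onto by Lemma
\ref{charts}(2). Its composite with $Q\to\varinjlim\Omega^*(Y)$ is the
isomorphism (\ref{cobiso}). Hence both maps are bijective. $\quad\Box$

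\end{document}
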